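\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\res}[1]{\langle #1\rangle}

\begin{document}

\title{Regularity of vanishing ideals over arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the projective toric set parameterized by the edges of a graph $G$ over a field with $q$ elements. We show that the coordinate ring of $X$ has Castelnuovo--Mumford regularity $\lceil(\kappa(G)-2)(q-2)/2\rceil$, where $\kappa(G)$ is read off the interior lattice points of the edge cone. This holds for all graphs if $q$ is even, and for all $q$ if $G$ satisfies the odd cycle condition, as bipartite and complete multipartite graphs do. For the other connected graphs and odd $q$, the formula is a lower bound whose error is bounded independently of $q$. We determine this error for $q=3$ and prove that computing it is NP-hard for each odd $q\geq5$.
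\end{abstract}

\maketitle

\section{Introduction}

Renter\'ia, Simis and Villarreal \cite{RSV} associated a set of projective points to each graph and each finite field. Let $K$ be a field with $q\geq3$ elements and $G$ a simple graph with $n$ vertices, none of them isolated. The set in question is
\[
X=\bigl\{(\xi_a\xi_b)_{ab\in E_G} : \xi\in(K^*)^{V_G}\bigr\}\subset\PP^{|E_G|-1}.
\]
Write $I(X)$ for its vanishing ideal in $S=K[t_e:e\in E_G]$. The ring $S/I(X)$ is Cohen--Macaulay of dimension one, so its regularity is the degree at which its Hilbert function becomes constant. From that degree on, the evaluation codes on $X$ are trivial.

The regularity has been computed one family at a time. After complete bipartite graphs \cite{GR}, even cycles \cite{NVVcycles} and complete graphs \cite{GRS}, Neves and Vaz Pinto \cite[Theorem~4.3]{NV} treated the complete multipartite graph $\mathcal K_{\alpha_1,\dots,\alpha_r}$, with $r\geq3$ and $n\geq4$, for which
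\begin{equation}\label{eq:multi}
\reg S/I(X)=\max\bigl\{\alpha_1(q-2),\dots,\alpha_r(q-2),\lceil(n-1)(q-2)/2\rceil\bigr\}.
\end{equation}
Later came parallel compositions of paths \cite{MNVV} and bipartite graphs with a nested ear decomposition \cite{Nnested}; see the survey \cite{NVsurvey}. More is known for $q=3$. A \emph{join} is a set of edges containing at most half of the edges of each cycle, and $\mu(G)$ denotes the largest size of a join. For $q=3$ and $G$ bipartite, the regularity is $\mu(G)-1$ \cite[Theorem~4.5]{NVVjoins}. For $q=3$ and any $G$, Neves \cite[Theorem~4.13]{Neuler} showed that it is one less than the largest size of a \emph{parity join}, a set containing at most half of the edges of each Eulerian subgraph of even size.
\smallskip

This article gives a formula that is not tied to a family. Call $w\in\ZZ^{V_G}$ \emph{interior} if it is the vector of weighted degrees for some weighting of all edges by positive real numbers. For connected $G$, let $c_0$ be the least even coordinate sum of an interior vector and, if $G$ is not bipartite, let $c_1$ be the least odd one. Set
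\begin{equation}\label{eq:kappa}
\kappa(G)=\begin{cases}c_0&\text{if $G$ is bipartite,}\\ \max\{c_0,c_1\}&\text{otherwise,}\end{cases}
\end{equation}
and extend $\kappa$ additively over connected components. The number $c_0/2$ is the codegree of the edge polytope, and we shall see that $\kappa(G)\in\{c_0,c_0+1\}$. Recall that $G$ satisfies the \emph{odd cycle condition} if any two vertex-disjoint odd cycles are joined by an edge; for connected $G$ this means that the edge ring is normal \cite{OH,SVV}. Our main result, Theorem~\ref{thm:main}, states that
\begin{equation}\label{eq:main}
\reg S/I(X)=\Bigl\lceil\frac{(\kappa(G)-2)(q-2)}{2}\Bigr\rceil
\end{equation}
for every graph if $q$ is even, and for every $q$ if $G$ satisfies the odd cycle condition. All the families listed above satisfy this condition, and we recover \eqref{eq:multi} in Example~\ref{ex:multi}. For every bipartite graph and every $q$ we obtain $\reg S/I(X)=(\mu(G)-1)(q-2)$.

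We also settle whether \eqref{eq:main} extends to the remaining connected graphs when $q$ is odd. Its right-hand side is always a lower bound, with error at most $(\kappa(G)-4)/2$. However, every connected graph violating the odd cycle condition has a connected induced subgraph for which the error is positive (Proposition~\ref{prop:sharp}). For $q=3$ and any connected non-bipartite $G$, Theorem~\ref{thm:three} gives the exact value:
\begin{equation}\label{eq:three}
\reg S/I(X)=\max\bigl\{\mu(G),\ \lceil\kappa(G)/2\rceil-1\bigr\}.
\end{equation}
For each odd $q\geq5$, Theorem~\ref{thm:hard} shows that computing the regularity is NP-hard, even for connected graphs with $\kappa(G)=n+1$. Hence no efficiently computable correction to \eqref{eq:main} exists for these fields, unless $\mathrm P=\mathrm{NP}$. We do not study the complexity of computing $\kappa$ itself, nor, for odd $q$, graphs with several non-bipartite components.
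\smallskip

The upper bounds come from an averaging argument, applied along an ear decomposition of a graph obtained from $G$ by duplicating vertices. Ears were brought into this subject in \cite{Nnested,NVVjoins}. Our decompositions are variants of the ear--pendant decompositions of Bourjolly and Pulleyblank \cite{BP}, and duplicating vertices to reach a factor-critical graph is a technique that Lam and Trung \cite{LT} used for powers of edge ideals.

The article is arranged as follows. Section~\ref{sec:prelim} translates the regularity into a problem on edge weights and collects the matching theory we need. Section~\ref{sec:interior} studies interior vectors, and Section~\ref{sec:ears} contains the estimates along ears. Formulas \eqref{eq:main} and \eqref{eq:three} are proved in Section~\ref{sec:reg}, and the negative results in Section~\ref{sec:odd}. Our general references for matchings are \cite{LP,Sch}.

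\section{Preliminaries}\label{sec:prelim}

Throughout, $m=q-1$, and $\res{k}\in\{0,\dots,m-1\}$ is the remainder of $k$ modulo $m$. We put $\epsilon=1$ if $q$ is odd and $\epsilon=0$ if $q$ is even. The sum of the entries of a vector $x$, taken with their signs, is $|x|$, and the sum over a set $T$ of indices is $x(T)$. We write $\ee_v$ for a unit vector, $\one$ for the all-ones vector and $N(T)$ for the set of neighbors of $T$. For $x\in\RR^{E_G}$, the vector of weighted degrees is $\partial x=\sum_{ab\in E_G}x_{ab}(\ee_a+\ee_b)$.

\begin{definition}
Vectors $x,x'\in\ZZ^{E_G}$ are \emph{equivalent} if $\partial x\equiv\partial x'$ and $|x|\equiv|x'|$ modulo $m$. The \emph{cost} of an equivalence class is the least value of $|x|$ over its nonnegative members. The largest cost of a class is denoted by $D(G)$.
\end{definition}

Since $|\partial x|=2|x|$, each $b\in\partial\ZZ^{E_G}$ determines a class, the \emph{class of $b$}, by the conditions
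\begin{equation}\label{eq:class}
\partial x\equiv b\pmod m,\qquad |\partial x|\equiv|b|\pmod{2m}.
\end{equation}
For connected $G$, alternating sums along walks show that $\partial\ZZ^{E_G}$ consists of all integer vectors of even sum if $G$ is non-bipartite, and of those with equal sums on the two color classes if $G$ is bipartite.

\begin{lemma}\label{lem:D}
$\reg S/I(X)=D(G)-(m-1)$.
\end{lemma}

\begin{proof}
The space $(S/I(X))_d$ is spanned by the characters $\xi\mapsto\xi^{\partial x}$ of $(K^*)^{V_G}$ with $x\geq0$ and $|x|=d$, and distinct characters are linearly independent. Adding $m$ to an entry of $x$ preserves its class. So the dimension is the number of classes whose cost is at most $d$ and congruent to $d$ modulo $m$. Each residue of $|x|$ is taken by equally many classes. Therefore the last integer at which the Hilbert function is below its eventual value is $D(G)-m$.
\end{proof}

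Part (a) of the next lemma combines the known bounds for spanning subgraphs and for vertex identification (see \cite[Section~2]{Nnested}).

\begin{lemma}\label{lem:hom}
\textup{(a)} Let $H\to G$ be a homomorphism of connected graphs, surjective on vertices, with $H$ non-bipartite if $G$ is. Then $D(G)\leq D(H)$.

\textup{(b)} If $q$ is even, or at most one component of $G$ is non-bipartite, then $D$ is additive over the components of $G$.
\end{lemma}

\begin{proof}
(a) Summing over fibers preserves equivalence, nonnegativity and coordinate sums, and maps $\partial\ZZ^{E_H}$ onto $\partial\ZZ^{E_G}$. (b) On a bipartite component, and on any component if $m$ is odd, $\partial x\equiv0$ implies $|x|\equiv0$. Under either hypothesis, equivalence can thus be tested componentwise.
\end{proof}

A graph $H$ is \emph{factor-critical} if $H-v$ has a perfect matching for every vertex $v$. A subgraph $H_0$ is \emph{conformal} if $H-V_{H_0}$ has a perfect matching. A \emph{basic factor} is a spanning subgraph whose components are single edges and odd cycles. An \emph{ear} of $H_0$ is a path with both ends in $H_0$, possibly equal, whose edges and inner vertices are not in $H_0$. Paths and ears are odd or even according to their number of edges. We use the following results.

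\begin{enumerate}
\item[(M1)] (Gallai--Edmonds \cite[Section~3.2]{LP}.) If $H$ is connected, of odd order and not factor-critical, there is a nonempty $A\subset V_H$, invariant under automorphisms, such that each component of $H-A$ is factor-critical or has a perfect matching, and more than $|A|$ of them are factor-critical.
\item[(M2)] (Balinski; see \cite[Chapter~30]{Sch}.) The support of each vertex of the polytope $\{x\geq0:\partial x=\one\}$ is a basic factor.
\item[(M3)] (Lov\'asz \cite{Lov}.) A connected non-bipartite graph in which each edge lies in a perfect matching has a conformal subgraph obtained from $\mathcal K_4$ or from the triangular prism by replacing the edges with odd paths.
\item[(M4)] (\cite[Sections~4.1 and~5.5]{LP}.) Adding an odd ear to a factor-critical graph keeps it factor-critical. If a bipartite graph $H$ is built from an edge by adding odd ears, then $H$ has a perfect matching, and so does $H-a-b$ whenever $a,b$ have opposite colors.
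\item[(M5)] (Frank \cite{Frank}.) A $2$-edge-connected multigraph $H$ can be built from a cycle by adding ears so that the number of even ears, counting the cycle if it is even, is $2\mu(H)-|V_H|+1$.
\end{enumerate}

We also record a standard consequence of the alternating path method.

\begin{lemma}\label{lem:fc}
Let $H_0$ be a conformal subgraph of a factor-critical graph $H$.
\begin{enumerate}
\item[(a)] Each vertex $a\notin V_{H_0}$ is joined to $H_0$ by an even path, meeting $H_0$ only in its last vertex, whose union with $H_0$ is conformal.
\item[(b)] Each edge with exactly one end in $H_0$ begins an odd ear whose union with $H_0$ is conformal. In particular, if $|V_H|>1$, every vertex lies on a conformal odd cycle.
\item[(c)] The graph $H/H_0$, obtained by shrinking $V_{H_0}$ to a vertex, is factor-critical.
\end{enumerate}
\end{lemma}

\begin{proof}
Take perfect matchings $M$ of $H-V_{H_0}$ and $M_a$ of $H-a$. The path that leaves $a$ by an edge of $M$ and alternates between $M$ and $M_a$ can stop only in $H_0$. This gives (a), and hence (b). Switching $M$ along this path gives a perfect matching of $(H/H_0)-a$, which proves (c).
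\end{proof}

\section{Interior vectors}\label{sec:interior}

In this section $G$ is connected. The interior vectors are the lattice points in the relative interior of the \emph{edge cone} $\partial\RR_{\geq0}^{E_G}$. Following Berge \cite{Berge}, we call a graph \emph{regularizable} if $\one$ is interior. For a vector $u$ of positive integers, the \emph{parallelization} $G^u$ has $u_v$ copies of each vertex $v$, two copies being adjacent when the original vertices are. Lemma~\ref{lem:hom} gives
\begin{equation}\label{eq:par}
D(G)\leq D(G^u).
\end{equation}

\begin{lemma}\label{lem:par}
\textup{(a)} Let $\omega$ be a positive integer vector on the vertices of $G^u$ and let $w$ be its vector of sums over fibers. If $w$ lies in the edge cone of $G$, or is interior, then the same holds for $\omega$ and $G^u$.

\textup{(b)} If $G$ satisfies the odd cycle condition, so does $G^u$.
\end{lemma}

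\begin{proof}
(a) If $w=\partial x$, give a copy $a'b'$ of the edge $ab$ the weight $x_{ab}\omega_{a'}\omega_{b'}/(w_aw_b)$. (b) The images of two disjoint odd cycles contain odd cycles of $G$, which meet or are joined by an edge. In both cases a vertex of the first image is adjacent to a vertex of the second, and this edge lifts.
\end{proof}

For the rest of the section $G$ is also non-bipartite, so that its edge cone has dimension $n$. Let $Y$ be the set of nonzero $y\in\{0,\pm1\}^{V_G}$ with $y_a+y_b\geq0$ for all edges $ab$. Any integer vector $y$ satisfying these inequalities is a sum of members of $Y$: for $k=1,2,\dots$ take $\sgn y_v$ at the entries of absolute value at least $k$, and $0$ elsewhere. So $Y$ generates the dual cone, and for $w\in\ZZ^{V_G}$,
\begin{equation}\label{eq:Y}
w\text{ is interior}\iff y\cdot w\geq1\text{ for all }y\in Y.
\end{equation}
Equivalently, $w\geq\one$ and $w(N(T))>w(T)$ for every nonempty independent set $T$. Two consequences will be used. If $w$ is interior, then $w\pm\ee_v$ lies in the edge cone. If $G^u$ is factor-critical, then $u$ is interior: given $y\in Y$, delete a copy of a vertex where $y=1$ and sum $y$ over a perfect matching of the rest.

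For $y,y'\in Y$, let $y\wedge y'$ keep the entries on which $y,y'$ agree and be zero elsewhere, and let $y\vee y'=\sgn(y+y')$. Both belong to $Y\cup\{0\}$, and
\begin{equation}\label{eq:uncross}
y+y'=(y\wedge y')+(y\vee y').
\end{equation}
Write $y\preceq y'$ if $y'$ agrees with $y$ on the support of $y$. A \emph{step} is a vector $\pm\ee_v$. It is a step \emph{from $w$ towards $u$} if adding it to $w$ reduces the $\ell^1$-distance to $u$. The next lemma says that the interior vectors form a jump system in the sense of Bouchet and Cunningham \cite{BC}.

\begin{lemma}\label{lem:jump}
Let $w,u$ be interior and let $s$ be a step from $w$ towards $u$. If $w+s$ is not interior, there is a step $s'$ from $w+s$ towards $u$ such that $w+s+s'$ is interior.
\end{lemma}

\begin{proof}
Put $h(y)=y\cdot(w+s)$, which is nonnegative on $Y$. Every $y\in Y$ with $h(y)=0$ has $y\cdot s=-1$. By \eqref{eq:uncross} these vectors are closed under $\wedge$, so there is a least one, $z$. Thus $h(y)\geq1$ for $y\in Y$, unless $z\preceq y$.

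Let $\mathcal B=\{y\in Y:h(y)=1,\ y\preceq-z\}$. If two members of $\mathcal B$ have overlapping supports, then \eqref{eq:uncross} shows that their join under $\vee$ is in $\mathcal B$. So the maximal members $y^1,\dots,y^k$ of $\mathcal B$, where $k\geq0$, have disjoint supports, and $z'=z+y^1+\dots+y^k$ is obtained from $z$ by erasing the entries on these supports. As $h(z')=k$ and $z'\cdot u\geq k+1$, some step $s'=\pm\ee_v$ from $w+s$ towards $u$ has $z'\cdot s'=1$. In particular $z\cdot s'=1$.

Suppose that $y\cdot(w+s+s')\leq0$ for some $y\in Y$. If $h(y)=0$, then $z\preceq y$ and $y\cdot s'=1$, which is impossible. Hence $h(y)=1$ and $y\cdot s'=-1$. Since $h(y+z)=1$, the vector $y+z$ is not a sum of two members of $Y$ vanishing at $v$. By \eqref{eq:uncross}, $y\wedge z=0$ and $y+z\in Y$. Now
\[
y+z=\bigl((y+z)\wedge y\bigr)+\bigl((y+z)\wedge z\bigr),
\]
so one of these summands is zero; that is, $y\preceq-z$ or $z\preceq-y$. In the first case $y\in\mathcal B$, contradicting $z'_v\neq0$. In the second, $(y+z)\cdot s=0$ and so $(y+z)\cdot w=1$, whereas \eqref{eq:Y} gives $(y+z)\cdot w\geq2$.
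\end{proof}

\begin{corollary}\label{cor:pair}
There are $u$ and $v$ such that $u$ and $u+\ee_v$ are interior and $|u|=\kappa(G)-1$.
\end{corollary}

\begin{proof}
Choose interior vectors $w,w'$ with $|w'|<|w|=\kappa(G)$, as close together as possible, and a step $s=-\ee_v$ from $w$ towards $w'$. If $w+s$ were not interior, Lemma~\ref{lem:jump} would give an interior vector $w+s+s'$ closer to $w'$. Its sum is at most $|w|$ and of the same parity, hence equal to $|w|$ by \eqref{eq:kappa}. This contradicts our choice, so we may take $u=w-\ee_v$.
\end{proof}

Call an interior vector $u$ \emph{blocked} if no $u+\ee_v$ is interior. The last two lemmas of this section prepare the case $q=3$.

\begin{lemma}\label{lem:blocked}
If $u$ is blocked and $s$ is any step, there is $y\in Y$ without zero entries such that $y\cdot u=1$ and $y\cdot s=-1$. In particular, $u+s$ is not interior and $|u|$ is odd.
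\end{lemma}

\begin{proof}
Call $y\in Y$ tight if $y\cdot u=1$. Each vertex has entry $-1$ in some tight vector. Applying this to a neighbor, it also has entry $1$ in some tight vector. It remains to enlarge a tight $y$ that has a zero entry. By connectivity there is an edge $ab$ with $y_a=0$ and $y_b=1$. Take a tight $y'$ with $y'_a=-1$, so that $y'_b=1$. By \eqref{eq:uncross}, the tight vectors with entry $1$ at $b$ are closed under $\vee$. Hence $y\vee(y\vee y')$ is tight, and it is strictly larger than $y$ for $\preceq$.
\end{proof}

Thus an interior vector of sum $c_0$ is not blocked, and $c_1\leq c_0+1$, as stated in the introduction.

\begin{lemma}\label{lem:neighbor}
Let $u$ be blocked, with $G^u$ factor-critical. If $s,s'$ are steps and $u'=u+s+s'$ is interior, then $G^{u'}$ is factor-critical.
\end{lemma}

\begin{proof}
Suppose not, and apply (M1) to $H=G^{u'}$. Being invariant under automorphisms, $A$ consists of all copies of the vertices in some set $A_0\subset V_G$.

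We claim that any $y\in Y$ without zero entries and with $y\cdot u'=1$ equals $-1$ on $A_0$. Lift $y$ to $H$. Let $A^+$ be the part of $A$ where $y=1$, and $T$ the set of isolated vertices of $H-A$ where $y=-1$. The sum of $y$ is nonnegative on a component with a perfect matching, and at least $1$ on a factor-critical component that is not a vertex of $T$. Therefore
\[
1=y\cdot u'\geq(|A|+1-2|T|)+(2|A^+|-|A|),
\]
that is, $|A^+|\leq|T|$. Since $N(T)\subset A^+$ and $H$ is regularizable, $T$ and $A^+$ are empty. This proves the claim.

By Lemma~\ref{lem:blocked}, take $y,y'\in Y$ without zero entries such that $y\cdot u=y'\cdot u=1$ and $y\cdot s=y'\cdot s'=-1$. As $u'$ is interior, $y\cdot s'=y'\cdot s=1$, so the claim applies to both vectors. They therefore agree on $A_0\cup N(A_0)$. They differ at the vertices $a,a'$ supporting $s,s'$, so these are non-isolated vertices of $G-A_0$.

If $a,a'$ lie in the same component of $G-A_0$, then deleting $A$ leaves as many odd components in $G^u$ as in $H$, hence more than $|A|$. This is impossible in a factor-critical graph. Otherwise, exchange the entries of $y$ and $y'$ on the component of $a'$. We obtain two members of $Y$ with sum $y+y'$, so both have product $1$ with $u$. One of them has product $-1$ with both $s$ and $s'$, contradicting that $u'$ is interior.
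\end{proof}

\section{Estimates along ears}\label{sec:ears}

The goal of this section is to bound the \emph{excess}
\[
\ex(H)=2D(H)-(m-1)(|V_H|+1)
\]
of a regularizable graph. The basic tool is an averaging argument in which a congruence forces the minimum to lie well below the mean.

\begin{lemma}\label{lem:avg}
Let $P$ be a finite set, let $g_e\in\{\pm1,\pm2\}$ for $e\in P$, and put $\sigma=g(P)$.

\textup{(a)} Given $x\in\ZZ^P$, let $k_1$ and $k_0$ count the $e$ with $g_e=\pm2$ for which $x_e$ is odd and even, respectively. Then for some integer $t$,
\[
2\sum_{e\in P}\res{x_e+tg_e}\leq(m-1)|P|+\epsilon(k_1-k_0)-m+\gcd(m,\sigma).
\]

\textup{(b)} Suppose that $P=E_{H'}\setminus E_H$ for graphs $H\subset H'$, and that $g$ extends to a vector in $\ZZ^{E_{H'}}$ with $\partial g=0$. If $g_e=\pm2$ for exactly $k$ edges of $P$, then
\[
2D(H')\leq2D(H)+(m-1)|P|+\epsilon k-m+\gcd(m,\sigma).
\]
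Here $H$ may be empty, with $D(H)=0$.
\end{lemma}

\begin{proof}
(a) Let $f(t)$ be the sum and let $t$ run over $\ZZ/m$. The mean of a term is $(m-1)/2$, unless $g_e=\pm2$ and $m$ is even. In that case it is $m/2$ for odd $x_e$ and $m/2-1$ for even $x_e$. So $2f$ has mean $(m-1)|P|+\epsilon(k_1-k_0)$. Let $t_0$ minimize $f$. Since $f(t)-f(t_0)\equiv\sigma(t-t_0)$ modulo $m$, we have
\[
f(t)-f(t_0)\geq\res{\sigma(t-t_0)},
\]
and the right-hand side has mean $(m-\gcd(m,\sigma))/2$.

(b) Any $x\in\ZZ^{E_{H'}}$ is equivalent to $x+tg$. Choose $t$ by (a), reduce the entries on $P$ modulo $m$, and replace the part on $H$ by an equivalent nonnegative vector of sum at most $D(H)$.
\end{proof}

We apply the lemma to the following configurations. A \emph{pendant} of $H$ is an odd cycle disjoint from $H$ together with a path, its \emph{stem}, joining it to $H$. A \emph{dumbbell} is an odd cycle with a pendant; we also allow stem length $0$, meaning two odd cycles with exactly one common vertex. A \emph{linked pair} consists of two disjoint odd cycles joined by an even path and an odd path. A \emph{tripod} consists of an odd cycle, a vertex outside it, and three paths from this vertex whose other ends cut the cycle into three odd arcs. The three paths must be all even or all odd, and the tripod is called even or odd accordingly. In each configuration, the inner vertices of a joining path lie on no other part.

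\begin{lemma}\label{lem:pieces}
Let $H$ be a connected graph.
\begin{enumerate}
\item[(a)] Adding an odd ear to $H$ does not increase the excess, provided that $H$ is non-bipartite or the new graph is bipartite.
\item[(b)] If $H$ is non-bipartite, adding a pendant with stem length $\ell$ increases the excess by at most $\epsilon\ell$.
\item[(c)] A dumbbell with stem length $\ell$ has excess at most $\epsilon\ell$.
\item[(d)] Linked pairs and even tripods have excess at most $0$, and odd tripods at most $\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $g$ be $1,-1,\dots,1$ along the ear. For (b), let $g$ be $1,-1,\dots,1$ around the cycle, starting at the stem, and $-2,2,-2,\dots$ along the stem, starting at the cycle. In both cases $\partial g$ is supported on $H$ and lies in $\partial\ZZ^{E_H}$, so $g$ extends as required in Lemma~\ref{lem:avg}(b). Moreover $\sigma=\pm1$ and there are $|P|-1$ new vertices. This proves (a) and (b).

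For (c), continue the pattern of (b) with alternating signs around the other cycle, so that $\partial g=0$. Apply the lemma to the empty subgraph, with $\sigma=0$; the number of edges exceeds the number of vertices by one.

Each graph in (d) has two more edges than vertices and is a union of two even closed trails $C,C'$. In a linked pair, the ends of the paths cut each cycle into an odd arc and an even, possibly trivial, arc. Let $C$ consist of both paths, the even arc of the first cycle and the odd arc of the second, and let $C'$ consist of both paths and the other two arcs. In a tripod with paths $R_1,R_2,R_3$ and arcs $Z_{ij}$ between their ends, take
\[
C=R_1\cup Z_{13}\cup Z_{23}\cup R_2,\qquad C'=R_1\cup Z_{12}\cup Z_{23}\cup R_3.
\]
Apply Lemma~\ref{lem:avg}(b) to $\emptyset\subset C$ with signs alternating along $C$, and then to $C\subset C\cup C'$ with signs alternating along $C'$. The excess is at most $\gcd(m,\sigma)-1$, where $\sigma$ comes from the second application. For a linked pair or an even tripod, $P$ consists of an odd and an even segment of $C'$, so $\sigma=\pm1$. For an odd tripod it consists of two odd segments separated by the odd arc $Z_{23}$, so $\sigma=\pm2$.
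\end{proof}

The first assertion of the next lemma is the growth step of an ear--pendant decomposition (\emph{cf.}~\cite{BP}).

\begin{lemma}\label{lem:grow}
Let $H$ be connected and regularizable, let $H_0$ be a nonempty subgraph that is not spanning, and let $F$ be a basic factor of $H-V_{H_0}$. Then $H_0$ has an odd ear or a pendant in $H$ whose new vertices are those of a nonempty union of components of $F$. If $F$ is a matching, $H_0$ is non-bipartite and $H$ satisfies the odd cycle condition, then an odd ear can be chosen.
\end{lemma}

\begin{proof}
Take an edge $ab$ with $a\in V_{H_0}$ and $b\notin V_{H_0}$. If $b$ is on a cycle of $F$, we have a pendant. Otherwise, start a tree with $ab$ and the edge $bb'$ of $F$, and call $b$ \emph{inner} and $b'$ \emph{outer}. As long as an outer vertex has a neighbor $c$ on a single-edge component $cc'$ of $F$ outside the tree, attach $c$ as an inner vertex and $c'$ as an outer vertex.

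Let $T$ be the final set of outer vertices. If $N(T)$ consisted of inner vertices, then $|N(T)|=|T|$. This is impossible for a positive weighting with all degrees $1$, since the edge $ab$ meets $N(T)$ but not $T$. Hence some outer vertex is adjacent to $H_0$, to a cycle of $F$, or to another outer vertex. Following the tree back to $a$ gives an odd ear in the first case and a pendant in the other two.

Under the additional hypotheses, a pendant can arise only in the third case. Its stem is even, and some vertex $z$ of its cycle has a neighbor in $H_0$. Follow the stem, then the even arc of the cycle to $z$, then the edge back to $H_0$. This is an odd ear whose inner vertices are paired by $F$.
\end{proof}

It remains to find a good subgraph from which to start. An odd cycle will not do, as its excess grows with its length.

\begin{proposition}\label{prop:fc}
Let $H$ be factor-critical with at least three vertices, and suppose that $\one+\ee_v$ is interior for some vertex $v$. Then $\ex(H)\leq0$.
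\end{proposition}

\begin{proof}
It suffices to find a conformal subgraph that is a dumbbell with stem length $0$, an even tripod or a linked pair. Indeed, Lemma~\ref{lem:fc}(b) extends it by odd ears to a spanning subgraph, and Lemmas~\ref{lem:pieces} and~\ref{lem:hom}(a) apply.

Let $H^+$ be the parallelization of $H$ in which $v$ has three copies $v_1,v_2,v_3$. It has a matching missing only $v_3$: take an edge $av_2$ and a perfect matching of $H-a$. Grow a maximal alternating tree from $v_3$. Counting $v_3$ as outer, it has more outer than inner vertices. Since $\one+2\ee_v$ is in the edge cone of $H$, Lemma~\ref{lem:par}(a) shows that $|N(T)|\geq|T|$ for all vertex sets $T$ of $H^+$. So two outer vertices are adjacent and close an odd cycle $Z$. Switching the matching along the path from $v_3$ to $Z$ gives a perfect matching $M'$ of $H^+-V_Z$.

Fix a perfect matching $M$ of $H-v$. Among all pairs consisting of an odd cycle $Z$ of $H^+$ and a perfect matching $M'$ of $H^+-V_Z$, choose one with $M\cup M'\cup E_Z$ as small as possible. In $M\cup M'$, each vertex of $V_Z\cup\{v_1,v_2,v_3\}$ is an end of a maximal alternating path with its other end in the same set. This path is trivial exactly for the $v_i$ lying on $Z$.

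We claim that a nontrivial such path $R$ with both ends on $Z$ is an edge of $Z$. It is odd, as it begins and ends in $M$, and its ends cut $Z$ into an even arc $Z_0$ and an odd arc $Z_1$. If $R$ is not an edge of $Z$, replace $Z$ by $Z_0\cup R$, remove the edges of $R$ from $M'$, and match the inner vertices of $Z_1$ along $Z_1$. The union $M\cup M'\cup E_Z$ gains no edge and loses the first edge of $Z_1$. This contradiction proves the claim.

Let $R_i$ be the path starting at $v_i$. Either it is even and ends on $Z$, or it is odd and ends at another copy of $v$. By the claim, the vertices of $Z$ that are not ends of an $R_i$ are paired by $M$ along $Z$.
\smallskip

\emph{Case 1.} All three paths end on $Z$. Their ends then cut $Z$ into three odd arcs. If no $v_i$ lies on $Z$, the image of $Z\cup R_1\cup R_2\cup R_3$ in $H$ is an even tripod. If, say, $v_1$ lies on $Z$, the two arcs at $v_1$, continued by $R_2$ and $R_3$, give two odd cycles of $H$ meeting only in $v$. In both situations $M$ shows that the subgraph is conformal.
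\smallskip

\emph{Case 2.} One path joins two copies of $v$, say $v_1$ and $v_2$. Its image in $H$ is an odd cycle $Q$, and $R_3$ ends on $Z$. If $R_3$ is trivial, then $Q\cup Z$ is a conformal dumbbell with stem length $0$. Otherwise $Q$ and $Z$ are disjoint in $H$. Switching $M$ along $R_3$ shows that $Z$ is conformal, so $H/Z$ is factor-critical, and $M$ shows that $Q$ is conformal in $H/Z$.

Starting from $Q$, add odd ears in $H/Z$ by Lemma~\ref{lem:fc}(b) until one passes through the shrunken vertex. Let $W\subset H$ be the factor-critical graph built before this ear. In $H$, the ear becomes an even path and an odd path from $Z$ to vertices $a_0$ and $a_1$ of $W$, respectively, and the union of $W$, $Z$ and these paths is conformal. Take an odd cycle $Q'$ through $a_0$ that is conformal in $W$. If $a_1$ is not on $Q'$, prolong the odd path to $Q'$ by Lemma~\ref{lem:fc}(a), applied in $W$. Then $Q'$, $Z$ and the two paths form a conformal linked pair.
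\end{proof}

\begin{proposition}\label{prop:notfc}
Let $H$ be connected, non-bipartite and regularizable, but not factor-critical. Then $\ex(H)\leq\epsilon(|V_H|-3)$. If $H$ satisfies the odd cycle condition, then $\ex(H)\leq\epsilon$.
\end{proposition}

\begin{proof}
We first find an odd tripod or a dumbbell $H_0$ such that $H-V_{H_0}$ has a basic factor.

\emph{Case 1.} No basic factor of $H$ contains a cycle. By (M2) and regularizability, each edge lies in a perfect matching, so (M3) applies. A conformal subdivided prism would give a basic factor with two cycles. Hence we get a subdivided $\mathcal K_4$, which is a conformal odd tripod.

\emph{Case 2.} Some basic factor contains a cycle. Starting from this cycle, apply Lemma~\ref{lem:grow} repeatedly. As $H$ is not factor-critical, a pendant must occur, by (M4). The first pendant is attached at a vertex $a$ of a factor-critical subgraph $W$. Together with an odd cycle through $a$ that is conformal in $W$, it forms the required dumbbell.

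In both cases $\ex(H_0)\leq\epsilon(|V_{H_0}|-3)$ by Lemma~\ref{lem:pieces}. Extend $H_0$ to a spanning subgraph by Lemma~\ref{lem:grow}. The stem length of a pendant is less than its number of new vertices, so Lemmas~\ref{lem:pieces} and~\ref{lem:hom}(a) give the first bound.

Now assume the odd cycle condition. Two cycles of a basic factor are joined by an edge, so they can be replaced by a matching. Thus an induced subgraph of even order with a basic factor has a perfect matching. Each $H-a$ has a basic factor by (M2), because $\one-\ee_a$ lies in the edge cone. Since $H$ is not factor-critical, its order must be even. In Case~2 the factor therefore has at least two cycles, and we may take for $H_0$ two of them joined by an edge. In both cases $H_0$ is now conformal with $\ex(H_0)\leq\epsilon$, and Lemma~\ref{lem:grow} extends it to a spanning subgraph using only odd ears.
\end{proof}

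\section{Regularity of $S/I(X)$}\label{sec:reg}

We now combine the last two sections. A smallest interior vector supplies both a class of large cost and a parallelization on which the matching upper bound can be proved.

\begin{theorem}\label{thm:main}
Let $G$ be a graph without isolated vertices and let $\kappa=\kappa(G)$.
\begin{enumerate}
\item[(a)] If $q$ is even or $G$ satisfies the odd cycle condition, then
\[
\reg S/I(X)=\lceil(\kappa-2)(q-2)/2\rceil.
\]
\item[(b)] If $q$ is odd and $G$ is connected and non-bipartite, then
\[
\lceil(\kappa-2)(q-2)/2\rceil\leq\reg S/I(X)\leq(\kappa-2)(q-1)/2-1.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:D}, part (a) says that $D(G)=\lceil(m-1)\kappa/2\rceil$. The odd cycle condition allows at most one non-bipartite component, and $\kappa$ is even on bipartite components. So by Lemma~\ref{lem:hom}(b) we may assume that $G$ is connected.

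We begin with the lower bound, for any $q$. If $(m-1)\kappa$ is even, let $u=w$ be an interior vector of sum $\kappa$. Otherwise $G$ is non-bipartite, and we take $u$ and $w=u+\ee_v$ from Corollary~\ref{cor:pair}. In both cases $b=mw-u$ belongs to $\partial\ZZ^{E_G}$. Let $x\geq0$ be in the class of $b$. By \eqref{eq:class},
\[
\partial x+u=mw'
\]
for an integer vector $w'$ with $|w'|\equiv|w|\pmod2$. Since $u$ is interior and $x\geq0$, the vector $w'$ is interior. Hence $|w'|\geq\kappa$ and $2|x|\geq m\kappa-|u|\geq(m-1)\kappa$. This gives $D(G)\geq\lceil(m-1)\kappa/2\rceil$. For the upper bounds we distinguish two cases.
\smallskip

\emph{Case 1.} $G$ is bipartite. Let $H=G^w$, with $w$ interior of sum $\kappa$. Then $H$ is regularizable, so it has a perfect matching by (M2). Starting from an edge of this matching, Lemma~\ref{lem:grow} builds a spanning subgraph by odd ears. A single edge has $D=m-1$ and excess $-(m-1)$. By Lemmas~\ref{lem:pieces}(a) and~\ref{lem:hom}(a), $2D(G)\leq2D(H)\leq(m-1)\kappa$.
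\smallskip

\emph{Case 2.} $G$ is non-bipartite. Let $H=G^u$, with $u$ and $v$ as in Corollary~\ref{cor:pair}. It has $\kappa-1$ vertices, so \eqref{eq:par} gives
\[
2D(G)\leq(m-1)\kappa+\ex(H).
\]
By Lemma~\ref{lem:par}(a), both $\one$ and $\one+\ee_{v'}$ are interior for $H$, where $v'$ is a copy of $v$. Propositions~\ref{prop:fc} and~\ref{prop:notfc} give $\ex(H)\leq\epsilon(\kappa-4)$. This proves (b), and (a) for even $q$. If $G$ satisfies the odd cycle condition, so does $H$, and the same propositions give $\ex(H)\leq1$. As $D(G)$ is an integer, $D(G)\leq\lceil(m-1)\kappa/2\rceil$.
\end{proof}

\begin{corollary}
If $G$ is bipartite, then $\reg S/I(X)=(\mu(G)-1)(q-2)$ for every $q$.
\end{corollary}

\begin{proof}
For $q=3$ the regularity is $\mu(G)-1$ by \cite[Theorem~4.5]{NVVjoins}. Comparing with Theorem~\ref{thm:main}(a) gives $\kappa(G)=2\mu(G)$.
\end{proof}

The identity $c_0/2=\mu(G)$ for bipartite graphs also follows from \cite{Frank,VV}; see \cite[Section~3]{HKM}. Frank's algorithm \cite{Frank} now computes the regularity of any bipartite graph in polynomial time.

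\begin{example}\label{ex:multi}
Let $G=\mathcal K_{\alpha_1,\dots,\alpha_r}$, with $r\geq3$ and $n\geq4$, and let $\alpha=\max_i\alpha_i$. A vector $w\geq\one$ is interior exactly when each part carries less than half of $|w|$. This forces $|w|\geq\max\{n,2\alpha+1\}$. Every integer $L$ in this range occurs as $|w|$, because $\alpha\leq\lfloor(L-1)/2\rfloor$ and $n\leq L\leq r\lfloor(L-1)/2\rfloor$. Hence $\kappa(G)=\max\{n+1,2\alpha+2\}$, and Theorem~\ref{thm:main}(a) yields \eqref{eq:multi}.
\end{example}

For $q=3$ we need one more lemma. It also follows from (M5) and the existence of an optimal generalized ear decomposition beginning with an odd cycle \cite[Corollary~3.6]{Depth}; we include a direct proof.

\begin{lemma}\label{lem:mu}
A connected non-bipartite graph $G$ has a factor-critical parallelization with at most $2\mu(G)+1$ vertices.
\end{lemma}

\begin{proof}
Double every edge, which does not change $\mu$. By (M5), the resulting multigraph has an ear decomposition $G_1\subset\dots\subset G_k$ with $\varphi=2\mu(G)-n+1$ even ears. We construct connected simple graphs $H_i$ with homomorphisms to $G_i$ that are surjective on vertices. Let $H_1$ be the cycle $G_1$, or an edge if that cycle has length two.

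The ear added to $G_i$ is a walk with ends in $G_i$, and its parity can be changed by appending an edge of $G_i$. Either walk lifts to a new ear of $H_i$, the longer one at the price of one extra vertex; an edge already present is not repeated. We choose the odd walk, except at the step where $G_i$ is bipartite and $G_{i+1}$ is not, where we choose the even one. This exception occurs only if $G_1$ is even, and $G_1$ required no extra vertex. So $H_k$ has at most $n+\varphi=2\mu(G)+1$ vertices.

At the exceptional step, $H_i$ is a bipartite graph built from an edge by odd ears, and we add an even ear whose ends $a,b$ have opposite colors. The result is factor-critical by (M4). Indeed, after deleting a vertex $c$ of $H_i$ with the color of $a$, we match the inner vertices of the ear together with $b$ and use $H_i-b-c$; the other color is symmetric. After deleting an inner vertex, the remaining inner vertices can be matched either by themselves or together with both $a$ and $b$. All later ears are odd. Whether or not the exception occurs, $H_k$ is therefore factor-critical, and so is the parallelization of $G$ that it spans.
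\end{proof}

\begin{theorem}\label{thm:three}
If $q=3$ and $G$ is connected and non-bipartite, then
\[
\reg S/I(X)=\max\{\mu(G),\ \lceil\kappa(G)/2\rceil-1\}.
\]
\end{theorem}

\begin{proof}
Here $m=2$ and the regularity is $D(G)-1$. Let $J$ be a largest join, with incidence vector $x_J$. If $x\geq0$ and $\partial x\equiv\partial x_J$ modulo $2$, then the set of edges with odd $x_e$ differs from $J$ by an edge-disjoint union of cycles. Hence $|x|\geq|J|$. Adding an odd cycle to $x_J$ gives a class of such vectors in which $|x|\not\equiv|J|$. So $D(G)\geq\mu(G)+1$. The other lower bound is in Theorem~\ref{thm:main}(b).

For the upper bound, fix an interior vector $w$ of sum $c_0$ and put $L=\max\{2\mu(G)+1,c_0-1\}$. By Lemma~\ref{lem:mu} there are vectors $u$ with $G^u$ factor-critical and $|u|\leq L$. Choose one closest to $w$. It is interior, and it differs from $w$ because $|u|$ is odd.

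Suppose that $u$ is blocked. Take a step $s$ from $u$ towards $w$, negative if possible. By Lemmas~\ref{lem:blocked}, \ref{lem:jump} and~\ref{lem:neighbor}, there is $u'=u+s+s'$, closer to $w$, with $G^{u'}$ factor-critical. If $s$ is negative, then $|u'|\leq|u|$. Otherwise $u'\leq w$, and $|u'|\leq c_0-1$ by parity. Both contradict the choice of $u$.

Thus some $u+\ee_v$ is interior. By Lemma~\ref{lem:par}(a), Proposition~\ref{prop:fc} and \eqref{eq:par}, $2D(G)\leq L+1$. Since $c_0\leq\kappa(G)$, this completes the proof.
\end{proof}

\section{Limits of the formula over fields of odd order}\label{sec:odd}

We finish by showing that the hypothesis in Theorem~\ref{thm:main}(a) cannot be dropped, and that the error is intractable for odd $q\geq5$. A connected non-bipartite graph $H$ has $\kappa(H)\geq|V_H|+1$, because $c_0$ and $c_1$ are distinct and at least $|V_H|$. By Theorem~\ref{thm:main}(a), equality holds if $\ex(H)\leq0$ over the field with four elements. This observation will give the value of $\kappa$ in both constructions.

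\begin{proposition}\label{prop:sharp}
Let $q$ be odd and let $Z_1,Z_2$ be odd cycles at distance $\ell\geq2$ in a connected graph. Let $H$ be the subgraph induced on $Z_1$, $Z_2$ and a shortest path between them. Then the regularity over $H$ is
\[
\frac{(\kappa(H)-2)(q-2)+\ell}{2},
\]
which exceeds the value in \eqref{eq:main}.
\end{proposition}

\begin{proof}
Put $h=|V_H|$. As $H$ has a spanning dumbbell, $\ex(H)\leq\epsilon\ell$ over every finite field. So $\kappa(H)=h+1$, and it remains to show that $\ex(H)\geq\ell$ when $m$ is even.

Let $B=(m-1)(|V_{Z_1}|+|V_{Z_2}|)+m(\ell-1)$. Let $b$ equal $m-1$ on the cycles and $0$ on the inner vertices of the path, and add $m$ to one entry if necessary so that $|b|\equiv B+m\pmod{2m}$. Take $x\geq0$ in the class of $b$. An inner vertex $a$ of the path separates $Z_1$ from $Z_2$, and $\partial x$ has odd sum on the component of $H-a$ containing $Z_1$. Thus $(\partial x)_a$ is positive, hence at least $m$. It follows that $|\partial x|\geq B$, and then \eqref{eq:class} gives $|\partial x|\geq B+m=(m-1)(h+1)+\ell$.
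\end{proof}

Now fix an odd $q\geq5$, so that $m\geq4$ is even. Let $\Gamma$ be a graph of maximum degree at most $3$ with $\nu\geq12$ vertices, and let $\tau$ be the least size of a vertex cover of $\Gamma$. Enlarge each vertex $a$ of $\Gamma$ to a clique $Q_a$ by adding $m-1$ new vertices, and join all new vertices to one further vertex $r$. Call the resulting graph $F$. Put $U=V_F\setminus\{r\}$ and $k=|E_F|$.

The graph $G_\Gamma$ consists of the complete graph on $V_F$ together with, for each $e\in E_F$, a new triangle $T_e$ and two \emph{connecting edges} from one vertex of $T_e$ to the two ends of $e$. It has $n=|U|+1+3k$ vertices.

\begin{theorem}\label{thm:hard}
Let $q\geq5$ be odd. The graph $G_\Gamma$ has $\kappa(G_\Gamma)=n+1$ and
\[
\reg S/I(X)=\Bigl\lceil\frac{(n-1)(q-2)+\tau}{2}\Bigr\rceil.
\]
Consequently, for each such $q$, computing the regularity is NP-hard on connected graphs with $\kappa=n+1$.
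\end{theorem}

\begin{proof}
A spanning subgraph of $G_\Gamma$ arises from a complete graph by adding pendants. Example~\ref{ex:multi} and Lemma~\ref{lem:pieces}(b), used over the field with four elements, give $\kappa(G_\Gamma)=n+1$. Put
\[
B=(m-1)(n-1)+\tau,
\]
and let $B'$ be the largest even integer below $B+2m$. By Lemma~\ref{lem:D}, the formula is equivalent to $2D(G_\Gamma)=B'$.
\smallskip

\emph{Lower bound.} Let $b$ equal $m-1$ on the triangles $T_e$ and $0$ on $U$, and choose $b_r$ so that $|b|=B'$. Take $x\geq0$ in the class of $b$ and put $d=\partial x$. Since $d(T_e)$ is odd, one of the connecting edges of $T_e$ has positive weight. So $d$ is positive on at least one end of each edge of $F$. In particular, $C=\{a\in V_\Gamma:d_a>0\}$ is a vertex cover of $\Gamma$, and $d(Q_a)\geq m(m-1)$ for all $a$.

For $a\in C$, either $d(Q_a)\geq m^2$, or $d$ vanishes at some $a'\in Q_a\setminus\{a\}$. In the latter case the triangle $T_{a'r}$ contributes at least $1$ to $d_r$. Hence $d(U)+d_r\geq(m-1)|U|+\tau$, and $|d|\geq B$. As $|d|\equiv B'\pmod{2m}$, we get $|d|\geq B'$.
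\smallskip

\emph{An orientation of $F$.} Put $R=(m-1)|U|+\tau-k$. We claim that for every $c\in\ZZ^U$ there is an orientation of $F$ whose indegrees $i_v$ satisfy
\begin{equation}\label{eq:orient}
\sum_{v\in U}\res{c_v-i_v}\leq R.
\end{equation}
Let $C$ now be a smallest vertex cover of $\Gamma$. For each $a\in C$, orient one edge $a'r$ with $a'\in Q_a$ towards $r$. Order $U$ by listing first the cliques $Q_a$ with $a\in C$, each beginning with $a'$ and ending with $a$, and then the other cliques $Q_a$, each beginning with $a$. We visit the vertices in this order and orient all remaining edges at each.

Since $C$ is a cover and $m-1\geq3$, the number $j_v$ of unoriented edges found at $v$ is at most $m-1$. Let $p$ be the remainder modulo $m$ of $c_v$ minus the current indegree. Orient $\min\{j_v,p\}$ of these edges towards $v$ and the others away from it. Then $\res{c_v-i_v}\leq m-1-j_v$. As $\sum_vj_v=k-\tau$, this proves \eqref{eq:orient}.
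\smallskip

\emph{Upper bound.} Let $b$ be any integer vector of even sum. For $e\in E_F$, name the vertices of $T_e$ by $1,2,3$, with the connecting edges at $1$. For any integer $t$, the weights
\[
x_{23}=\res{t},\qquad x_{12}=\res{b_2-t},\qquad x_{13}=\res{b_3-t},
\]
together with a total weight $\ell_e=\res{b_1-b_2-b_3+2t}$ on the connecting edges, give degrees congruent to $b$ on $T_e$. By Lemma~\ref{lem:avg}(a), with $\sigma=1$, we can choose $t$ so that twice the sum of these four numbers is at most $3m-2$ if $\ell_e$ is odd, and at most $3m-4$ if $\ell_e$ is even. Let $j$ be the number of even $\ell_e$.

Place weight $2\lfloor\ell_e/2\rfloor$ on one connecting edge of each $T_e$. For $v\in U$, let $c_v$ be $b_v$ minus the weighted degree reached so far, and orient $F$ as in \eqref{eq:orient}. For odd $\ell_e$, place the last unit on the connecting edge to the head of $e$. Call the resulting weighting $x$, and put $\rho_v=\res{b_v-(\partial x)_v}$ for $v\in V_F$. Omitting a unit raises a remainder by at most one, so $\rho(U)\leq R+j$. Also $2|x|\leq k(3m-2)-2j=B-R-2j$.

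Choose $B''\equiv|b|\pmod{2m}$ with $B\leq B''<B+2m$. It is even, so $B''\leq B'$. The even integer $L=B''-2|x|$ satisfies $L\geq R+2j\geq\rho(U)$ and $L\equiv\rho(U)+\rho_r\pmod m$. Hence $L\geq|\rho|$. Repeatedly adding $m$ to a smallest entry of $\rho$, we reach a vector $\rho'\equiv\rho$ of sum $L$ whose entries differ by at most $m$. From $k\leq\nu\bigl(\binom m2+m+\frac12\bigr)$ we get
\[
L\geq R\geq\nu(m^2-3m-1)/2\geq6(m-1)\geq4m.
\]
So no entry of $\rho'$ exceeds $L/|V_F|+m\leq L/2$. A nonnegative integer vector with even sum and no entry above half of that sum is the degree sequence of a loopless multigraph. Thus $\rho'=\partial x'$ for an integer weighting $x'\geq0$ of the complete graph on $V_F$. Then $x+x'$ is in the class of $b$ and $2|x+x'|=B''\leq B'$, as required.
\smallskip

Finally, computing a smallest vertex cover is NP-hard for graphs of maximum degree $3$ \cite{GJS}. Given such a graph with cover number $\tau_0$, let $\Gamma$ consist of twelve disjoint copies of it. The graph $G_\Gamma$ is built in polynomial time, and the regularity over it is $\lceil(n-1)(q-2)/2\rceil+6\tau_0$.
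\end{proof}

\end{document}
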